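\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Superfactorially many central configurations in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{70F10 and 70F15}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We construct positive masses for which the Newtonian $n$-body problem has at least $(n!)^{2-o(1)}$ nondegenerate central configurations in $\RR^3$. Earlier lower bounds have the form $n!\,e^{O(n)}$. The configurations come from a multi-stage degeneration in which polygons and single bodies are inserted along a common axis, each stage much lighter than the last. When the dimension is unrestricted, we show that the maximal number of nondegenerate central configurations is $2^{\Theta(n^2)}$.
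\end{abstract}

\maketitle

\section{Introduction}

In \cite{Mou10}, Moulton counts the collinear central configurations of $n$ positive masses. Chazy \cite{Cha18} and Wintner \cite{Win41} raise the problem of bounding the number of all central configurations, and Smale \cite{Sma98} includes finiteness in the plane in his list of problems. Hampton and Moeckel \cite{HM06} prove finiteness for four bodies, and Albouy and Kaloshin \cite{AK12} for five generic masses in the plane. Recent preprints treat the planar problem for five and six arbitrary masses \cite{CT26,LL26,Tom26a,Tom26b} and for any number of generic masses \cite{Gen26}.

This article concerns the quantitative side of the Chazy--Wintner problem: how fast can the number of central configurations grow with $n$? All the counts and lower bounds known to us stay within an exponential factor of Moulton's. We show that in three-dimensional space this is not the true order of growth, and we determine the order of the logarithm when the dimension is unrestricted.

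\subsection{Factorial counts}

The classical lower bounds come from convexity, from Morse theory, and from continuation in the masses.

\begin{theorem}\label{thm: classical}
{\bf (Moulton \cite{Mou10}, Palmore \cite{Pal75}, Xia \cite{Xia91}).} Count planar central configurations of $n\ge3$ labeled positive masses up to orientation-preserving similarity.
\begin{itemize}
\item[{\bf (i)}] Exactly $n!/2$ of them are collinear.
\item[{\bf (ii)}] If all of them are nondegenerate, there are at least $(3n-4)(n-1)!/2$.
\item[{\bf (iii)}] For a nonempty open set of masses, obtained by adding small masses one at a time, their number is finite and of the form $n!\,e^{O(n)}$.
\end{itemize}
\end{theorem}

Pacella \cite{Pac87} and Merkel \cite{Mer08} carry the Morse-theoretic method over to $\RR^3$, where it again gives bounds of factorial size. In the other direction, algebraic geometry bounds the number of isolated solutions by $2^{O(n^2)}$; see Kuz'mina \cite{Kuz77} for the planar case.

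\subsection{Central configurations and libration points}

Fix masses $m_1,\dots,m_n>0$. A \emph{central configuration} in $\RR^d$ is a critical point of
\[
f(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}+\frac12\sum_i m_i|q_i|^2
\]
on the space of $n$-tuples of distinct points. This definition fixes the scale and puts the center of mass at the origin, so similarity classes are $O(d)$-orbits. A central configuration is \emph{nondegenerate} if the kernel of the Hessian of $f$ is the tangent space to its orbit. Let $C_d(n)$ be the maximum, over all positive masses, of the number of orbits of nondegenerate central configurations in $\RR^d$. By the implicit function theorem, the maximum is attained on an open set of masses.

The \emph{test potential} of a configuration $q$ is
\[
\Phi_q(y)=\sum_i\frac{m_i}{|y-q_i|}+\frac12|y|^2 .
\]
Its critical points are the \emph{libration points} of $q$. They are the positions available to an additional body of zero mass. A libration point is \emph{nondegenerate} if the Hessian of $\Phi_q$ there is invertible.

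\subsection{Counts from towers of small masses}

Our results are the following. Logarithms are natural.

\begin{mainthm}
For all sufficiently large $n$:
\begin{itemize}
\item[{\bf (i)}] There is a nondegenerate central configuration of $n$ positive masses that spans $\RR^3$ and has at least $n^2/(5\log n)$ nondegenerate libration points.
\item[{\bf (ii)}] In dimension three,
\[
C_3(n)\ \ge\ \frac{(n!)^2}{(2\log n)^{3n}}\ =\ (n!)^{2-o(1)} .
\]
\item[{\bf (iii)}] In unrestricted dimension,
\[
2^{\,n^2/4-O(n\log n)}\ \le\ \max_{d<n}C_d(n)\ \le\ 7^{\,2n^2}.
\]
\end{itemize}
\end{mainthm}

\begin{remark}
Most of the work goes into part (i). Consider a configuration with an axis of $k$-fold symmetry. A very light body at a suitable point of the axis is surrounded by a small circle of approximate libration points, and the symmetry forces at least $k$ true libration points near this circle. Thus one body creates $k$ libration points. Repeating the step triples the second derivative of $\Phi_q$ along the axis, and the circles cease to exist once this derivative reaches $3$. We therefore first make it exponentially small, using $O(\log k)$ nested $k$-gons and one pair of bodies with an adjustable mass ratio.

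Continuation from libration points is the method of Xia \cite{Xia91}, and the rescaled problem for a cluster of small masses is studied by Moeckel \cite{Moe97}. The Fourier analysis of polygons in Section~\ref{sec: polygons} is classical; see \cite{BE03,GI11,MS95}. A polygon with small charges on its axis also appears in the counterexample of Arathoon, Ball and Kvalheim to Maxwell's conjecture \cite{ABK26}, where the charges are not required to be in equilibrium. We prove the versions of these tools that we need.
\end{remark}

\subsection{Upper bounds and the planar problem}

We do not determine the growth of $C_3(n)$ completely, since the only upper bound we know is $2^{O(n^2)}$. Nor do we show that our masses have only finitely many central configurations in total. The threshold on $n$ in our proof is very large, and we have not tried to lower it.

The construction needs a rotation whose fixed locus is a line, so it says nothing about the plane. There, the examples of Arustamyan, Cox, Lundberg, Perry and Rosen \cite{ACLPR21} have linearly many libration points, and we do not know whether $C_2(n)\le n!\,e^{O(n)}$.

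\section{Structure of regular polygons}\label{sec: polygons}

\subsection{Trigonometric sums}

Throughout the paper, $k$ is an odd integer with $\log k\ge200\pi$. Put $\phi_l=\pi l/k$ and
\[
s_j=\frac14\sum_{l=1}^{k-1}\frac{\sin^2 j\phi_l}{\sin^3\phi_l},
\qquad\qquad
\delta=\frac{k}{2s_1}.
\]
We have $\sin\phi_l\le\pi l/k$ for all $l$, and $\sin\phi_l\ge2l/k$ for $l<k/2$. Hence $\frac{k}{4\pi}\log k\le s_1\le\frac k4(1+\log k)$, that is,
\begin{equation}\label{eq: delta}
\frac{2}{1+\log k}\ \le\ \delta\ \le\ \frac{2\pi}{\log k}\ \le\ \frac1{100}.
\end{equation}

\begin{lemma}\label{lem: sums}
For $2\le j\le(k-1)/2$ we have $s_j>3s_1$ and $s_{j+1}+s_{j-1}\le2s_j+2s_1$.
\end{lemma}

\begin{proof}
The second inequality follows from the identity
\[
\sin^2(j+1)\phi+\sin^2(j-1)\phi-2\sin^2j\phi=2\cos(2j\phi)\sin^2\phi .
\]
For the first, set $d_j=s_{j+1}-s_j=\frac14\sum_l\sin((2j+1)\phi_l)/\sin^2\phi_l$. Then $d_0=s_1>0$ and $d_{(k-1)/2}=0$. For $0<j<(k-1)/2$,
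\[
d_{j+1}+d_{j-1}-2d_j=-\sum_{l=1}^{k-1}\sin((2j+1)\phi_l)=-\cot\frac{(2j+1)\pi}{2k}<0 .
\]
By concavity $d_j\ge0$ in this range, so $s_j\ge s_2$ for the indices in the statement. Finally, $s_2=4s_1-\sum_l\sin\phi_l>4s_1-k>3s_1$, because $s_1>k$ by \eqref{eq: delta}.
\end{proof}

\subsection{A ring in a quadratic field}

Use cylindrical coordinates $(\rho,\theta,h)$ on $\RR^3$, and call the line $\rho=0$ the \emph{axis}. A \emph{ring} consists of $k$ equal masses at the points $(\rho,2\pi a/k,h)$, $0\le a<k$, for some $\rho>0$ and some $h$. In particular, every ring has a vertex in the half-plane $\theta=0$. The \emph{unit ring} has $\rho=1$ and $h=0$.

For a real number $x$, put
\[
\lambda=\frac{3-x}{2},\qquad T_x=\diag(\lambda,\lambda,x),
\]
where the last coordinate is $h$. Note that $0<x<\lambda$ when $0<x<1$. Given masses $\mu_a>0$, define
\[
H_x(\xi)=\sum_{a<b}\frac{\mu_a\mu_b}{|\xi_a-\xi_b|}+\frac12\sum_a\mu_a\,T_x\xi_a\cdot\xi_a .
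\]
Thus $H_1$ is the function $f$ for the masses $\mu_a$.

\begin{proposition}\label{prop: ring}
Let $0<x\le1$. The unit ring with masses $\mu=\lambda/s_1$ is a critical point of $H_x$.
\begin{itemize}
\item[{\bf (i)}] If $x<1$, the kernel of the Hessian is spanned by the rotation about the axis.
\item[{\bf (ii)}] If $x=1$, the ring is a nondegenerate central configuration in $\RR^3$.
\end{itemize}
\end{proposition}

\begin{proof}
Identify the plane $h=0$ with $\CC$, so that $\xi_a=\zeta^a$ with $\zeta=e^{2\pi i/k}$. Put $r_{ab}=|\xi_a-\xi_b|$. The operator
\[
(Lv)_a=\sum_{b\ne a}r_{ab}^{-3}(v_a-v_b)
\]
has eigenvalue $s_j$ on the vector $(\zeta^{ja})_a$. The critical point equation is $\mu L\xi=\lambda\xi$, which therefore holds.

The Hessian has no terms mixing horizontal and vertical variations. On vertical variations it is $\mu^2(s_1x/\lambda-L)$, with eigenvalues $\mu^2(s_1x/\lambda-s_j)$ for $|j|<k/2$. Here $s_0=0$ and $s_{-j}=s_j$. By Lemma~\ref{lem: sums}, none of these eigenvalues vanishes if $x<1$, and only those with $j=\pm1$ vanish if $x=1$.

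On a horizontal variation $v\in\CC^k$ the Hessian equals $\frac12\mu^2Q(v)$, where
\[
Q(v)=\sum_{a<b}\frac{|v_a-v_b|^2+3\re\big((v_a-v_b)^2\,\overline{u}_{ab}^{\,2}\big)}{r_{ab}^3}+2s_1\sum_a|v_a|^2
\]
and $u_{ab}=(\xi_a-\xi_b)/r_{ab}$. Write $v_a=\sum_{|j|<k/2}c_j\zeta^{(j+1)a}$. Using $u_{ab}^2=-\zeta^{a+b}$ and
\[
\sin((1+j)\phi)\sin((1-j)\phi)=\sin^2\phi-\sin^2j\phi,
\]
and summing first over pairs with a fixed difference $a-b$, we obtain
\[
\frac1kQ(v)=\sum_{|j|<k/2}\Big((2s_1+s_{j+1})|c_j|^2+3(s_1-s_j)\re(c_jc_{-j})\Big).
\]
The term $j=0$ is $6s_1(\re c_0)^2$, and its kernel is the rotation about the axis. For $j\ge1$, the terms $\pm j$ give a Hermitian form in $(c_j,\overline{c}_{-j})$ with matrix
\[
\begin{pmatrix}2s_1+s_{j+1}&3(s_1-s_j)\\ 3(s_1-s_j)&2s_1+s_{j-1}\end{pmatrix}.
\]
This is positive definite for $j=1$. For $j\ge2$, Lemma~\ref{lem: sums} shows that the mean of the two positive diagonal entries is at most $3s_1+s_j<3(s_j-s_1)$, so the determinant is negative.

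The kernel of the Hessian thus has dimension one if $x<1$ and dimension three if $x=1$. In the latter case it is the tangent space to the $O(3)$-orbit.
\end{proof}

\subsection{Aligned configurations and twists}

A configuration is \emph{aligned} if it consists of rings and of bodies on the axis. Let $D\subset O(3)$ be the dihedral group generated by $\theta\mapsto\theta+2\pi/k$ and $\theta\mapsto-\theta$. Each element of $D$ permutes the bodies of an aligned configuration $q$. Combining its action on $\RR^3$ with the corresponding relabeling, we get an orthogonal action of $D$ on $(\RR^3)^n$ that fixes $q$ and preserves $f$. The fixed configurations near $q$ are again aligned.

A \emph{twist} is a tangent vector at $q$ on which $D$ acts through the determinant character. A twist does not move the bodies on the axis. On each ring it is determined by the velocity of the vertex at $\theta=0$, and this velocity is normal to the half-plane $\theta=0$. Hence twists are exactly the infinitesimal motions that turn each ring about the axis at its own rate.

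\begin{lemma}\label{lem: twists}
Let $q$ be an aligned central configuration containing at least one ring.
\begin{itemize}
\item[{\bf (i)}] A twist in the kernel of the Hessian of $f$ is an infinitesimal rotation of the whole configuration.
\item[{\bf (ii)}] A nondegenerate critical point of the restriction of $\Phi_q$ to the half-plane $\{\theta=0,\ \rho>0\}$ is a nondegenerate libration point.
\end{itemize}
\end{lemma}

\begin{proof}
For $A>B>0$, consider
\[
W(\theta)=\sum_{a=0}^{k-1}\big(A-B\cos(\theta-2\pi a/k)\big)^{-1/2}.
\]
The binomial series expresses $(A-B\cos\theta)^{-1/2}$ as a power series in $\cos\theta$ with positive coefficients. Its Fourier series $\sum_{j\ge0}b_j\cos j\theta$ therefore has all $b_j>0$. Since $W(\theta)=k\sum_jb_{jk}\cos jk\theta$, we conclude that $W''(0)<0$.

For (i), turn the ring $\alpha$ by the angle $t\theta_\alpha$. The only terms of $f$ that change are the interactions between different rings, and each of these is a positive multiple of a function $W(t\theta_\alpha-t\theta_\beta)$ as above. Here $A>B$ because different rings lie on different circles. The second derivative of $f$ at $t=0$ is thus negative unless all the $\theta_\alpha$ are equal.

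For (ii), the reflection $\theta\mapsto-\theta$ shows that the point is critical for $\Phi_q$, and that the Hessian has no terms mixing the half-plane with its normal. Along the horizontal circle about the axis through the point, $\Phi_q$ is a constant plus a positive combination of functions $W$. Its second derivative in the normal direction is therefore negative.
\end{proof}

\section{Inserting small masses}\label{sec: insertion}

\subsection{Separate bodies}\label{subsec: slices}

Let $q^0$ be a nondegenerate central configuration of $N$ bodies in $\RR^d$ whose span has dimension at least $d-1$, and write $f_0$ for its function $f$. No nonzero infinitesimal rotation fixes $q^0$. Let $\Sigma\subset(\RR^d)^N$ be the orthogonal complement of the tangent space to its orbit. The restriction of $f_0$ to $q^0+\Sigma$ has invertible Hessian at $q^0$.

When we add new bodies, we keep the old ones in a small neighborhood of $q^0$ in $q^0+\Sigma$ and leave the new ones free. We call the resulting set the \emph{slice}. At each of its points, the tangent spaces to the slice and to the $O(d)$-orbit are complementary. Consequently, a critical point of $f$ on the slice is a central configuration, and the kernel of its Hessian is the direct sum of the tangent space to the orbit and the kernel of the Hessian on the slice.

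\begin{lemma}\label{lem: separate}
Suppose that a nondegenerate central configuration $q^0$ of $N$ bodies spans $\RR^d$ and has at least $M$ nondegenerate libration points. Then $C_d(N+r)\ge M!/(M-r)!$ for $1\le r\le M$.
\end{lemma}

\begin{proof}
Add $r$ bodies of mass $\varepsilon$ at points $y_1,\dots,y_r$. Then
\[
f=f_0(q)+\varepsilon\sum_a\Phi_q(y_a)+\varepsilon^2\sum_{a<b}\frac1{|y_a-y_b|}.
\]
The equations $\nabla_\Sigma f=0$ and $\varepsilon^{-1}\nabla_{y_a}f=0$ are analytic at $\varepsilon=0$. There they are solved by $q=q^0$ together with any ordered tuple of distinct nondegenerate libration points. The Jacobian at such a solution is block triangular with invertible diagonal blocks. For small $\varepsilon>0$, the implicit function theorem continues each of the $M!/(M-r)!$ solutions to a nondegenerate central configuration.

Suppose that two of these lie in the same orbit for a sequence $\varepsilon\to0$. By compactness, some element of $O(d)$ fixes every $q^0_i$ and maps one tuple of libration points to the other. This element is the identity, so the two tuples coincide.
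\end{proof}

\begin{proof}[Proof of part {\bf (iii)} of the Main Theorem]
Introduce variables $w_{ij}$, and consider the real algebraic set
\[
w_{ij}^2|q_i-q_j|^2=1,\qquad q_i=\sum_{j\ne i}m_jw_{ij}^3(q_i-q_j).
\]
The central configurations correspond to its open and closed subset on which all $w_{ij}>0$. Each nondegenerate orbit is a union of connected components. By Milnor's theorem \cite{Mil64}, a subset of $\RR^m$ defined by equations of degree at most $e$ has at most $e(2e-1)^{m-1}$ components. Here $e=4$ and $m=nd+\binom n2\le2n^2$, which gives the upper bound.

For the lower bound, let $N$ be large and even, and identify $\RR^{N-1}$ with the vectors in $\RR^N$ whose coordinates sum to zero. Place masses $1/N$ at the vertices $q_i=(e_i-\frac1N\mathbf 1)/\sqrt2$ of a regular simplex with unit edges. Since the total mass is one,
\[
f=\sum_{i<j}m_im_j\Big(\frac1{r_{ij}}+\frac{r_{ij}^2}2\Big)+\frac12\Big|\sum_im_iq_i\Big|^2,\qquad r_{ij}=|q_i-q_j|.
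\]
The function $1/r+r^2/2$ has a nondegenerate minimum at $r=1$, and a simplex is infinitesimally rigid. So $q$ is a nondegenerate central configuration.

Split the indices into sets $A$ and $B$ of size $N/2$. Put $v=(\mathbf 1_A-\mathbf 1_B)/\sqrt N$ and $b=1/\sqrt{2N}$. The distances from $tv$ to the bodies in $A$ and in $B$ are $r_+$ and $r_-$, where $r_\pm^2=t^2\mp2bt+\frac12-b^2$. As $N\to\infty$,
\[
\Phi_q(tv)=\frac1{2r_+}+\frac1{2r_-}+\frac{t^2}2\ \longrightarrow\ \Big(t^2+\frac12\Big)^{-1/2}+\frac{t^2}2
\]
together with all derivatives. The limit has a nondegenerate critical point at $1/\sqrt2$, so $\Phi_q(tv)$ has a nondegenerate critical point $t>0$. The line $\RR v$ is the fixed locus of the group permuting $A$ and $B$ separately, and hence $tv$ is a libration point.

Put $\sigma=\frac12(r_+^{-3}+r_-^{-3})$. The critical point equation is $t(1-\sigma)=-\frac b2(r_+^{-3}-r_-^{-3})$. Since $r_-^2-r_+^2=4bt$, the mean value theorem gives
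\[
1-\sigma=-\frac{3}{2N}\,r_*^{-5}\qquad\text{for some } r_+<r_*<r_- .
\]
By symmetry, the Hessian of $\Phi_q$ preserves $\RR v$ and acts by a scalar on the vectors supported in $A$, and likewise on those supported in $B$. These two scalars are
\[
1-\sigma+\frac3{2N}\,r_\pm^{-5}=\frac{3}{2N}\big(r_\pm^{-5}-r_*^{-5}\big)\ne0 .
\]
We have found $M=\binom N{N/2}\ge2^N/(N+1)$ nondegenerate libration points. Taking $|N-n/2|\le1$ in Lemma~\ref{lem: separate}, we get $C_{N-1}(n)\ge(M-n)^{n-N}=2^{n^2/4-O(n\log n)}$.
\end{proof}

\subsection{Clusters on the axis}

We return to $\RR^3$. Let $p$ be a libration point on the axis of an aligned configuration $q$. The Hessian of $\Phi_q$ at $p$ commutes with $D$, and it has trace $3$ because the Newtonian kernel is harmonic. It is therefore equal to $T_x$ for some $x$, which we call the \emph{stiffness} of $p$.

\begin{proposition}\label{prop: cluster}
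Let $q^0$ be a nondegenerate aligned central configuration containing a ring. Let $p$ be a libration point on the axis, of stiffness $x\in(0,1)$. Let $\xi^0$ be an aligned critical point of $H_x$, with masses $\mu_a$, such that the kernel of its Hessian consists of twists.

For all small $\varepsilon>0$, there is a nondegenerate aligned central configuration formed by the old masses and the masses $\varepsilon^3\mu_a$. Its test potential $\Phi_\varepsilon$ has the following limits as $\varepsilon\to0$, in $C^2$ on compact sets.
\begin{itemize}
\item[{\bf (i)}] Away from $p$ and the points $q_i^0$, we have $\Phi_\varepsilon\to\Phi_{q^0}$.
\item[{\bf (ii)}] There are points $p_\varepsilon\to p$ on the axis and constants $c_\varepsilon$ such that, away from the points $\xi^0_a$,
\[
\varepsilon^{-2}\big(\Phi_\varepsilon(p_\varepsilon+\varepsilon u)-c_\varepsilon\big)\ \longrightarrow\ \Psi(u):=\sum_a\frac{\mu_a}{|u-\xi_a^0|}+\frac12T_xu\cdot u .
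\]
\end{itemize}
\end{proposition}

\begin{proof}
We use the slice of Section~\ref{subsec: slices}, which is invariant under $D$. Since $T_x$ is invertible, $p$ continues to a critical point $p(q)$ of $\Phi_q$ for all $q$ near $q^0$, analytically and equivariantly. By Taylor's formula,
\begin{equation}\label{eq: taylor}
\Phi_q(p(q)+\varepsilon u)=\Phi_q(p(q))+\varepsilon^2R(q,u,\varepsilon),
\end{equation}
where $R$ is analytic and $R(q^0,u,0)=\frac12T_xu\cdot u$. Put the new bodies at the points $p(q)+\varepsilon\xi_a$. In the coordinates $(q,\xi)$ on the slice,
\[
f=f_0(q)+\varepsilon^3\Big(\sum_a\mu_a\Big)\Phi_q(p(q))+\varepsilon^5H(q,\xi,\varepsilon),
\]
where
\[
H(q,\xi,\varepsilon)=\sum_{a<b}\frac{\mu_a\mu_b}{|\xi_a-\xi_b|}+\sum_a\mu_aR(q,\xi_a,\varepsilon).
\]
In particular, $H(q^0,\xi,0)=H_x(\xi)$.

The map $G_\varepsilon=(\nabla_\Sigma f,\nabla_\xi H)$ is $D$-equivariant and analytic in $(q,\xi,\varepsilon)$, including at $\varepsilon=0$. We have $G_0(q^0,\xi^0)=0$. The Jacobian of $G_0$ at this point is block triangular, and its diagonal blocks are the Hessians of $f_0|_{q^0+\Sigma}$ and of $H_x$. It is thus invertible on every isotypic component for $D$, except possibly that of the determinant character.

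Apply the implicit function theorem on the $D$-fixed subspace. It gives a $D$-fixed zero $(q^\varepsilon,\xi^\varepsilon)$ of $G_\varepsilon$ tending to $(q^0,\xi^0)$. For $\varepsilon>0$ this is an aligned central configuration. Its Hessian on the slice is the Jacobian of $G_\varepsilon$ multiplied by $\diag(1,\varepsilon^5)$. For small $\varepsilon$, that Jacobian remains invertible on all isotypic components other than that of the determinant. Hence the kernel of the Hessian on the slice consists of twists. By Lemma~\ref{lem: twists}(i), such a vector is tangent to the orbit, and so it is zero. This proves nondegeneracy.

Finally, put $p_\varepsilon=p(q^\varepsilon)$ and $c_\varepsilon=\Phi_{q^\varepsilon}(p_\varepsilon)$. Both limits follow from \eqref{eq: taylor} and
\[
\Phi_\varepsilon(y)=\Phi_{q^\varepsilon}(y)+\sum_a\frac{\varepsilon^3\mu_a}{|y-p_\varepsilon-\varepsilon\xi_a^\varepsilon|}.\qedhere
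\]
\end{proof}

\begin{remark}\label{rem: new points}
By (i), each nondegenerate libration point of $q^0$ off the axis persists for small $\varepsilon$. The rescaling in (ii) does not change second derivatives. So if the restriction of $\Psi$ to the axis has a critical point with second derivative $x'\ne0$, then the restriction of $\Phi_\varepsilon$ has a corresponding critical point. By symmetry this is a libration point, and its stiffness tends to $x'$.
\end{remark}

\section{Configurations associated to towers of clusters}\label{sec: towers}

\subsection{Three kinds of stages}

We apply Proposition~\ref{prop: cluster} repeatedly, each time at a libration point created by the preceding stage. The following definition records what is passed from one stage to the next.

\begin{definition}
A triple $(N,M,x)$ is \emph{attainable} if, for every $\eta>0$, there is a nondegenerate aligned central configuration of $N$ positive masses that contains a ring, has at least $M$ nondegenerate libration points off the axis, and has a libration point on the axis whose stiffness is within $\eta$ of $x$.
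\end{definition}

Define
\[
\tau(x)=x-\delta(3-x).
\]

\begin{example}\label{ex: first ring}
{\bf The first ring.} By Proposition~\ref{prop: ring}(ii), the unit ring with masses $1/s_1$ is a nondegenerate central configuration. On the axis, its test potential is $2\delta(1+h^2)^{-1/2}+h^2/2$. The origin is a libration point of stiffness $1-2\delta=\tau(1)$. Thus $(k,0,\tau(1))$ is attainable.
\end{example}

\begin{proposition}\label{prop: stages}
Suppose that $(N,M,x)$ is attainable and $0<x<1$. Then the following triples are attainable.
\begin{itemize}
\item[{\bf (i)}] $(N+k,\ M,\ \tau(x))$, provided that $\tau(x)>0$.
\item[{\bf (ii)}] $(N+2,\ M,\ gx)$, for every real number $g$ with $3<g<7/2$.
\item[{\bf (iii)}] $(N+1,\ M+k,\ 3x)$.
\end{itemize}
\end{proposition}

\begin{proof}
The hypotheses on $x$ are open, and the new stiffness depends continuously on $x$ in each case. We may therefore assume that we are given a configuration whose axial libration point has stiffness exactly $x$. In each case we choose a cluster $\xi^0$ and apply Proposition~\ref{prop: cluster} and Remark~\ref{rem: new points}. The $M$ old libration points off the axis persist.

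\smallskip
{\bf (i)} \emph{A ring.} Take the unit ring with masses $\lambda/s_1$, which satisfies the hypothesis of Proposition~\ref{prop: cluster} by Proposition~\ref{prop: ring}(i). On the axis,
\[
\Psi=2\delta\lambda(1+h^2)^{-1/2}+\frac{xh^2}2 .
\]
This has a critical point at $h=0$ with second derivative $x-2\delta\lambda=\tau(x)$.

\smallskip
{\bf (ii)} \emph{A pair.} For $0<t\le1/2$, put masses $\mu_1=x(1-t)$ and $\mu_2=xt$ on the axis at heights $-t$ and $1-t$. This is a critical point of $H_x$, and its Hessian splits into vertical and horizontal parts. The vertical part is positive definite, because $x>0$ and $1/r$ is convex. The horizontal part is
\[
\lambda\big(\mu_1|v_1|^2+\mu_2|v_2|^2\big)-\mu_1\mu_2|v_1-v_2|^2\ \ge\ (\lambda-x)\big(\mu_1|v_1|^2+\mu_2|v_2|^2\big),
\]
which is also positive definite.

On the axis we have $\Psi=x\psi_t$, where
\[
\psi_t(h)=\frac{1-t}{|h+t|}+\frac{t}{|h-1+t|}+\frac{h^2}2 .
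\]
On the interval $h<-t$ this function is strictly convex and tends to $+\infty$ at both ends. Let $g(t)$ be its second derivative at its unique critical point in that interval. Then $g$ is continuous on $[0,1/2]$ and $g(0)=3$. Since
\[
\psi_{1/2}'(-5/4)=\frac89+\frac8{49}-\frac54<0,
\]
the critical point for $t=1/2$ lies between $-5/4$ and $-1/2$. It follows that
\[
g(1/2)>1+(4/3)^3+(4/7)^3>7/2 .
\]
Hence $g(t)$ takes every value in $(3,7/2)$ for some $0<t<1/2$.

\smallskip
{\bf (iii)} \emph{A single body.} Put one mass $x$ at the origin. The Hessian of $H_x$ is the invertible matrix $xT_x$, and
\[
\Psi=\frac{x}{\sqrt{\rho^2+h^2}}+\frac{\lambda\rho^2+xh^2}2 .
\]
On the axis there is a critical point at $h=1$ with second derivative $3x$. In the half-plane $\theta=0$ there is a critical point at $\rho=(x/\lambda)^{1/3}$, $h=0$. Its Hessian in the variables $(\rho,h)$ is $\diag(3\lambda,\,x-\lambda)$, which is invertible.

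For small $\varepsilon$, the restriction of $\Phi_\varepsilon$ to the half-plane therefore has a nondegenerate critical point at distance of order $\varepsilon$ from $p_\varepsilon$. By Lemma~\ref{lem: twists}(ii) it is a nondegenerate libration point. Its orbit under the rotations in $D$ consists of $k$ such points. They tend to $p$ as $\varepsilon\to0$, so they are distinct from the $M$ old ones.
\end{proof}

\subsection{Assembling the tower}

Only stages of the third kind add to the count $M$, and each of them triples the stiffness. The other two kinds make the stiffness as small as we please, at a cost in bodies that is bounded independently of the target value.

\begin{lemma}\label{lem: tuning}
For every $\gamma\in(0,1/2)$, there is an integer $N\le k\log k+2$ such that $(N,0,\gamma)$ is attainable.
\end{lemma}

\begin{proof}
The map $\tau$ is increasing, and by \eqref{eq: delta},
\begin{equation}\label{eq: steps}
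2\delta\ \le\ x-\tau(x)\ \le\ 3\delta\ \le\ \frac3{100}\qquad\text{for }0\le x\le1 .
\end{equation}
Hence some iterate $a=\tau^i(1)$, with $i\ge1$, lies in $(1/5,1/4]$. The triple $(ik,0,a)$ is attainable by Example~\ref{ex: first ring} and Proposition~\ref{prop: stages}(i).

The interval $(3a,7a/2)$ has length greater than $1/10$ and lies in $(3/5,7/8)$. By \eqref{eq: steps}, the increasing sequence $\gamma,\tau^{-1}(\gamma),\tau^{-2}(\gamma),\dots$ reaches this interval and cannot jump over it. So $\tau^{-j}(\gamma)=ga$ for some $j\ge1$ and some $g\in(3,7/2)$. Apply Proposition~\ref{prop: stages}(ii) with this $g$, and then Proposition~\ref{prop: stages}(i) $j$ times. All the stiffnesses that occur lie in $(0,1)$, and we find that $((i+j)k+2,\,0,\,\gamma)$ is attainable.

By \eqref{eq: steps}, both $i$ and $j$ are at most $1/(2\delta)$. So $i+j\le(1+\log k)/2\le\log k$ by \eqref{eq: delta}.
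\end{proof}

\begin{proof}[Proof of parts {\bf (i)} and {\bf (ii)} of the Main Theorem]
Let $k$ be the largest odd integer not exceeding $n/(2\log n)$. For large $n$ it satisfies our standing assumption. Lemma~\ref{lem: tuning} gives an attainable triple $(N_0,0,3^{-n})$ with $N_0\le n/2+2$. We now apply Proposition~\ref{prop: stages}(iii) exactly $n-N_0$ times, which is allowed because the stiffness stays below $1$. The result is a nondegenerate central configuration of $n$ bodies with at least
\[
k(n-N_0)\ \ge\ \Big(\frac n{2\log n}-2\Big)\Big(\frac n2-2\Big)\ \ge\ \frac{n^2}{5\log n}
\]
nondegenerate libration points. It contains a ring and at least two bodies on the axis, so it spans $\RR^3$. This proves (i).

For (ii), apply (i) with $N=\lfloor n/\log n\rfloor$ bodies. For large $n$, this gives $M\ge n^2/(6\log^3n)$ nondegenerate libration points, so that $M-n\ge n^2/(7\log^3n)$. By Lemma~\ref{lem: separate},
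\[
C_3(n)\ \ge\ (M-n)^{n-N}\ \ge\ \Big(\frac{n^2}{7\log^3n}\Big)^{n}n^{-2N}\ \ge\ \frac{n^{2n}e^{-2n}}{(7\log^3n)^n}.
\]
Finally, $n!\le e\,n^{n+1/2}e^{-n}$, and $(8/7)^n\ge e^2n$ for large $n$. Therefore
\[
C_3(n)\ \ge\ \frac{(n!)^2}{(8\log^3n)^n}\ =\ \frac{(n!)^2}{(2\log n)^{3n}}.\qedhere
\]
\end{proof}

\end{document}
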